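# Dark Energy as an Inverse Problem: the Large-Sample Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint non-parametric determination of $\Omega_M$ and $w(z)$ from $N$ cosmic distances is solved for large $N$, keeping the full non-linear distance relation. With an exponential or Matérn prior covariance for $w$, the inversion is shown to be inconsistent for every sufficiently smooth true model. The posterior of $\Omega_M$ collapses onto the largest allowed value, so that a cosmological constant is reconstructed as phantom energy, while the best fit is pushed the opposite way. An inverse-gamma prior on the amplitude does not remove the bias, and a Gaussian covariance gives a different spurious determination of $\Omega_M$. The defect disappears when the prior is placed on the total equation of state. That inversion returns the whole set of degenerate solutions and has asymptotically Gaussian errors. At given $\Omega_M$ it recovers a $w(z)$ with $r$ derivatives at the rate $N^{-r/(2r+5)}$, which no method can improve.

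## I. Introduction

Supernova distances established that the cosmic expansion accelerates [1]. Whether the responsible component evolves is still debated. Recent analyses hint at an equation of state $w(z)$ that falls below $-1$ in the past, and flexible reconstructions are the main check that this is not an artefact of a fitting formula [2,3].

España-Bonet and Ruiz-Lapuente [4] formulated the reconstruction as a non-linear inverse problem in the sense of Tarantola and Valette [5]. They gave $\Omega_M$ and the function $w(z)$ Gaussian priors, minimized a misfit, and obtained errors by linearization. Their results were the same for exponential and Gaussian covariances, and improved with larger synthetic samples. Holsclaw et al. [6] later sampled the full posterior with hyperpriors, and related correlation priors are in current use [7]. Genovese et al. [8] developed a frequentist treatment. To our knowledge, the limit of the joint Bayesian inversion has not been determined. The general theory of non-linear Bayesian inversion [9] requires an injective forward map.

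Injectivity fails here, since a change of $\Omega_M$ can be compensated exactly by a change of $w(z)$ [10]. Imposing a wrong $\Omega_M$ is known to produce a false evolution [11]. One would expect marginalization over $\Omega_M$ to be safe, because in regular finite-dimensional problems the posterior stays spread along a degeneracy [12].

Here we show that this expectation is false. We compute the leading term of the non-linear evidence and find where the posterior and the best fit go. We then prove that a modified inversion has the correct limit and the optimal rate.

Several ingredients have precedents. Inconsistency caused by infinitely many nuisance parameters goes back to [13], and the dependence of best-fit hyperparameters on the parametrization is studied in [14]. Rates and amplitude selection in linear problems are treated in [15]. The use of a rescaled prior, and of localization followed by a stability estimate, comes from [9]. The idea of smoothing a kinematic quantity and introducing $\Omega_M$ afterwards is that of [16]. What is new is the set of limit theorems in Secs. IV and V. All results are analytical.

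## II. Inverse problem

### A. Non-parametric non-linear inversion

Consider a flat universe on $I=[0,z_{\max}]$, and write $m=\Omega_M$ and $q=(1+z)^3$. The dimensionless distance is

$$
y(z)=\int_0^z u\,dz',\qquad u^{-2}=E^2=mq+\rho,\qquad 
\rho=(1-m)\exp\Big(3\int_0^z\frac{1+w}{1+z'}dz'\Big). \tag{1}
$$

Differentiating gives

$$
u'=-\frac{3u(1+v)}{2(1+z)},\qquad v=w\,(1-mqu^2), \tag{2}
$$

where $v$ is the total equation of state. We take $m\in[m_-,m_+]\subset(0,1)$. Since $u\le m_-^{-1/2}$ and $|v|\le|w|$,

$$
\|y\|_{C^2}\le C(1+\sup|w|). \tag{3}
$$

Throughout, $\|\cdot\|$ is the norm of $L^2(I)$, $H^r$ is the Sobolev space of functions with $r$ square-integrable derivatives, and $C^\alpha$ is the Hölder space. Positive constants $c,C$ do not depend on $N$.

The true model carries a subscript t. We assume $m_-<m_{\rm t}<m_+$ and $w_{\rm t}\in H^r$ for an integer $r\ge1$. As in [4], the data are calibrated distances $Y_i=y_{\rm t}(z_i)+\sigma_i\xi_i$, with independent standard normal $\xi_i$. For $f=y-y_{\rm t}$ put

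$$
\ell_\beta(f)=G(f)-\frac{\beta N}{2}\|f\|_N^2,\qquad 
G(f)=\sum_i\frac{\xi_if(z_i)}{\sigma_i},\qquad 
\|f\|_N^2=\frac1N\sum_i\frac{f(z_i)^2}{\sigma_i^2}. \tag{4}
$$

The log-likelihood ratio is $\ell=\ell_1$, and the noise average of $e^{\ell}$ is one. Other values of $\beta$ will serve for comparison.

Under the prior $\Pi$, the density $\varphi(m)$ is positive and continuous on $[m_-,m_+]$. It may be a very narrow truncated Gaussian centred on the truth. Independently, $w=\bar w+\tau X$, where $\bar w\in H^r$, $\tau$ is an amplitude and $X$ is a centred Gaussian process.

We say that $X$ has *order $r$* if its inverse-covariance (Cameron–Martin) norm is equivalent to that of $H^r$ and has the form

$$
\|h\|_{\mathcal H}^2=\int_I\frac{(h^{(r)})^2}{\kappa^2}dz+B(h),\qquad |B(h)|\le C\|h\|_{C^{r-1}}\|h\|_{H^r}, \tag{5}
$$

with $\kappa(z)$ positive and continuous. The exponential covariance $\sigma_w^2e^{-|z-z'|/\Delta}$ of [4] has $r=1$ and $\kappa^2=2\sigma_w^2/\Delta$. The Matérn covariance of index $r-\frac12$ has order $r$.

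For these processes $\mathbb E|X(z)-X(z')|^2\le C|z-z'|$. The theorems of Kolmogorov and Fernique [17] then give, for bounded $\tau$,

$$
\Pi(\|w\|_{C^{0.48}}>M)\le Ce^{-cM^2}. \tag{6}
$$

The posterior is proportional to $e^{\ell}d\Pi$. The *best fit* minimizes the misfit

$$
S=-\ell(f)+\frac{\|w-\bar w\|_{\mathcal H}^2}{2\tau^2}-\ln\varphi(m). \tag{7}
$$

All limits are in probability over the noise, and "w.h.p." means with probability tending to one.

### B. Degenerate solutions

Let $P=v_{\rm t}E_{\rm t}^2$ be the true pressure. By Eq. (2), the models with exactly the true distances are $(m,w_m)$, where

$$
w_m=\frac{P}{\rho_m},\qquad \rho_m=E_{\rm t}^2-mq,\qquad m<m_*\equiv\min_I\frac{E_{\rm t}^2}{q}. \tag{8}
$$

One always has $m_*>m_{\rm t}$. For a true cosmological constant,

$$
w_m=-\Big[1-\frac{m-m_{\rm t}}{1-m_{\rm t}}(1+z)^3\Big]^{-1},\qquad 
m_*=m_{\rm t}+\frac{1-m_{\rm t}}{(1+z_{\max})^3}. \tag{9}
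$$

Below, $\mathcal M$ denotes a compact subset of $[0,m_*)$. For $m\in\mathcal M$ put $h=w-w_m$ and $g=\ln(\rho/\rho_m)$. The linear response of the distance [18] is

$$
K_mh(z)=-\frac12\int_0^z u_{\rm t}^3\rho_m\,g\,dz',\qquad g(z)=3\int_0^z\frac{h\,dz'}{1+z'}. \tag{10}
$$

Its inverse is $h=-\frac23(1+z)(f'E_{\rm t}^3/\rho_m)'$. Hence $\|K_mh\|_{H^2}$ is equivalent to $\|h\|$. With

$$s=r+2,$$

$K_m$ is an isomorphism from $H^r$ onto $\{f\in H^s:f(0)=f'(0)=0\}$. Moreover,

$$
\|K_m^{-1}f\|_{\mathcal H}^2=\int_I\frac{(f^{(s)})^2}{\kappa^2b_m^2}dz+O\big(\|f\|_{C^{s-1}}\|f\|_{H^s}\big),\qquad 
b_m=\frac{3\rho_m}{2(1+z)E_{\rm t}^3}. \tag{11}
$$

The sensitivity $b_m$ decreases with $m$ at every redshift. The degenerate solutions fit equally well, but they respond differently to fluctuations of $w$.

## III. Large samples

### A. Redshift distribution and noise

We assume that, for a positive continuous function $p$ on $I$,

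$$
\sup_z\Big|\frac1N\sum_{z_i\le z}\sigma_i^{-2}-\int_0^zp\,dz'\Big|\le CN^{-1/3}. \tag{12}
$$

This holds almost surely for redshifts drawn from a positive continuous density, with errors given by a positive continuous function of $z$.

Let $f(0)=0$. Integration by parts bounds $|\|f\|_N^2-\int pf^2|$ by $CN^{-1/3}\|f\|\|f'\|$. Using $\|f'\|^2\le C\|f\|\|f\|_{H^2}$ and Young's inequality,

$$
\Big|\|f\|_N^2-\int_I pf^2\Big|\le CN^{-1/12}\big(\|f\|^2+N^{-1}\|f\|_{H^2}^2\big). \tag{13}
$$

There is also a random variable $\Xi$, with $\mathbb E\,\Xi^2\le C$, such that for all these $f$

$$
|G(f)|\le\Xi\sqrt N\,\|f'\|_{L^1},\qquad |G(f)|\le\Xi\sqrt N\,\|f\|^{0.7}\|f\|_{H^2}^{0.3}. \tag{14}
$$

The first bound follows from summation by parts and Doob's inequality for the partial sums of $\xi_i/\sigma_i$. For the second, expand $f=\sum f_kc_k$ in orthonormal cosines and apply Cauchy–Schwarz with weights $(1+k)^{\pm1.2}$. One has $\mathbb E\,G(c_k)^2\le CN$, and

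$$\sum(1+k)^{1.2}f_k^2\le C\|f\|^{0.8}\|f\|_{H^1}^{1.2}\le C\|f\|^{1.4}\|f\|_{H^2}^{0.6}.$$

With $x=\sqrt N\|f\|$, $\|f\|_{H^2}\le CM$ and $\beta\in[\frac12,2]$, Eqs. (13) and (14) give, for large $N$,

$$
\ell_\beta(f)\le C\,\Xi N^{0.15}x^{0.7}M^{0.3}-cx^2+CN^{-1/12}M^2. \tag{15}
$$

### B. Non-linear terms

We first show that a good fit of moderate roughness lies near the degenerate family.

**Lemma 1.** Suppose that $\|w\|_{C^\alpha}\le M$ with $\alpha=0.48$, or that $\|w\|_{H^1}\le M$, in which case put $\alpha=1$. Let $M\ge1$ and $\|f\|\le\epsilon$, with $\epsilon^2M^3$ sufficiently small. Then, on any fixed interval $I'$ where $\rho_m\ge c_0>0$,

$$
\sup_I|f'|\le C\epsilon^{2/5}M^{3/5},\qquad \|w-w_m\|_{L^2(I')}\le C(\epsilon^\alpha M^2)^{1/(2+\alpha)}. \tag{16}
$$

*Proof.* The first bound is the Gagliardo–Nirenberg inequality combined with Eq. (3). It makes $\rho-\rho_m=u^{-2}-u_{\rm t}^{-2}$ uniformly small. From this and Eq. (2), on $I'$,

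$$
|g|\le C|f'|,\qquad |f''|\le C(|h|+|f'|). \tag{17}
$$

Taking all norms on $I'$, interpolation gives $\|f'\|^2\le C\epsilon(\epsilon+\|f'\|+\|h\|)$. Hence $\|g\|\le C(\epsilon+\sqrt{\epsilon\|h\|})$.

Comparing $g'=3h/(1+z)$ with a difference quotient of $g$ of step $l$ gives $\|h\|\le C(\|g\|/l+Ml^\alpha)$. Therefore $\|h\|\le C(\epsilon/l^2+Ml^\alpha)$. Choose $l=(\epsilon/M)^{1/(2+\alpha)}$. ∎

**Lemma 2.** Let $\mathcal S_N=\{\|w\|_{C^{0.48}}\le N^{0.085},\ \|f\|\le N^{-0.36}\}$. For any prior obeying Eq. (6), w.h.p.

$$
\int_{\mathcal S_N^c}e^\ell d\Pi\le e_N\equiv\exp(-cN^{0.17}). \tag{18}
$$

On $\mathcal S_N$ one has $m\le m_*+o(1)$ and $\|w-w_m\|_{L^2(I')}\le CN^{-1/1000}$, for $I'$ as in Lemma 1.

*Proof.* The contribution of $\|w\|_{C^{0.48}}>N^{0.085}$ is bounded using Eq. (6), $\mathbb Ee^\ell=1$ and Markov's inequality. On the rest of $\mathcal S_N^c$, Eq. (15) applies with $M=N^{0.085}$ and $x>N^{0.14}$. Its first term is at most $C\,\Xi N^{-0.0065}x^2$ and its last is $o(x^2)$, so $\ell\le-cN^{0.28}$ w.h.p. The final claims follow from Lemma 1 and $m<\min E^2/q$. ∎

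These proofs use the forward map only through $\|f\|_{C^2}\le CM$ and Eq. (17). They therefore also hold with $K_mh$ in place of $f$, for $m\in\mathcal M$. They hold for $m=0$ as well, if only models with $u\le m_-^{-1/2}$ are kept.

**Lemma 3.** For $m\in\mathcal M$ and $\|h\|\le\eta\le1$,

$$
\ell_{1+C\eta}(K_mh)-C(1+\Xi^2)\le\ell(f)\le\ell_{1-C\eta}(K_mh)+C(1+\Xi^2). \tag{19}
$$

*Proof.* Put $Q=f-K_mh$. Since $g$ is bounded, Taylor expansion of $u=(mq+\rho_me^g)^{-1/2}$ gives $|Q'|\le Cg^2\le C|(K_mh)'|^2$. By interpolation,

$$
\|Q'\|_{L^1}\le C\|h\|\,\|K_mh\|. \tag{20}
$$

Equation (13) then gives $\sqrt N\|Q'\|_{L^1}\le C\eta(\sqrt N\|K_mh\|_N+1)$. Insert this, Eq. (14) and $\|Q\|_N\le C\|Q'\|_{L^1}$ in

$$
\ell(f)-\ell(K_mh)=G(Q)-N\langle K_mh,Q\rangle_N-\tfrac N2\|Q\|_N^2. \tag{21}
$$

This yields Eq. (19). ∎

### C. The evidence

Define

$$
J(m)=\frac1\pi\int_I(p\kappa^2b_m^2)^{1/2s}dz,\qquad R(m)=\|w_m-\bar w\|_{\mathcal H}^2,\qquad 
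\gamma=\frac{(2s-1)\pi}{4s\sin(\pi/2s)},
$$

$$
d=(N\tau^2)^{1/2s},\qquad W(m,\tau)=\gamma J(m)\,d+\frac{R(m)}{2\tau^2}. \tag{22}
$$

Note that $J'(m)<0$. Put $\tau_N=N^{-1/(4s+2)}$ and fix $T,\tau_+>0$. On $\mathcal R=\mathcal M\times[\tau_N/T,\tau_+]$ one has $\tau^{-2}\le Cd$ and $cN^{1/(2s+1)}\le d\le CN^{1/6}$.

Let $Z_\beta(m,\tau)$ be the prior average of $\exp\ell_\beta(K_mh)$ at fixed $(m,\tau)$.

**Lemma 4.** Uniformly on $\mathcal R$, $\ln Z_1=-W+o(d)$. Also, w.h.p., $|\partial_\beta\ln Z_\beta|\le Cd$ on $\mathcal R$ for $\beta\in[\frac12,2]$.

*Proof.* Let $A$ and $T_m$ be the operators on $\mathcal H$ with quadratic forms $N\tau^2\|K_mh\|_N^2$ and $\int p(K_mh)^2$. Let $a_j$ be the eigenvalues of $A$, and $\theta_j$ the components of $\theta=\bar w-w_m$ in its eigenbasis.

Under the prior, the vector $V=(K_mh(z_i)/\sigma_i)_i$ is Gaussian. In the eigenbasis of its covariance $\Sigma$ it has variances $a_j$ and means $\mu_j=\sqrt{a_j}\,\theta_j/\tau$. Writing $\xi_j$ for the noise in that basis, Gaussian integration gives

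$$
-2\ln Z_\beta=\sum_j\Big[\ln(1+\beta a_j)-\frac{a_j\xi_j^2+2\mu_j\xi_j-\beta\mu_j^2}{1+\beta a_j}\Big]. \tag{23}
$$

*Eigenvalues.* We use Weyl's law in the following form [19]. Let $a,p$ be positive and continuous. On a closed subspace of $H^s$ of finite codimension, let $D$ be a positive definite form differing from $\int a(f^{(s)})^2$ by a compact form. Then the successive maxima of $\int pf^2/D(f)$ are asymptotic to $[(\pi j)^{-1}\int(p/a)^{1/2s}]^{2s}$.

By Eq. (11), the eigenvalues of $T_m$ thus obey $\lambda_j\sim(J(m)/j)^{2s}$. This is uniform on $\mathcal M$, because the min–max principle gives $\lambda_j(m')/\lambda_j(m)=1+O(|m'-m|)$ uniformly in $j$.

By Eq. (13), $A$ lies between $(1\pm o(1))N\tau^2T_m\pm o(1)U$. Here $U$ represents the form $\|h\|^2$ and has finite trace. The functions $\ln(1+a)$ and $a/(1+a)$ are increasing and 1-Lipschitz, so $U$ changes their sums by $o(1)$. Integrating them along $a=(Jd/j)^{2s}$ gives

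$$
\sum_j\ln(1+a_j)\sim\frac{\pi Jd}{\sin(\pi/2s)},\qquad 
\sum_j\frac{a_j}{1+a_j}\sim\frac{\pi Jd}{2s\sin(\pi/2s)}. \tag{24}
$$

*Mean.* One has $\sum\mu_j^2/(1+a_j)=\tau^{-2}[R-\langle\theta,(1+A)^{-1}\theta\rangle_{\mathcal H}]$, and

$$
\langle\theta,(1+A)^{-1}\theta\rangle_{\mathcal H}\le2\langle\theta,(1+N\tau^2T_m)^{-1}\theta\rangle_{\mathcal H}\to0. \tag{25}
$$

The limit holds because $T_m$ is injective, and it is uniform by Dini's theorem. Thus the noise average of Eq. (23) at $\beta=1$ is $2W+o(d)$.

*Fluctuations.* The sum $\sum(\xi_j^2-1)a_j/(1+a_j)$ has weights at most one, with total $O(d)$. The sum $\sum\mu_j\xi_j/(1+a_j)$ is Gaussian with variance $O(d)$. By Bernstein's inequality, each exceeds $\delta d$ in modulus with probability at most $2e^{-c_\delta d}$.

These sums are $\xi^T\Sigma(1+\Sigma)^{-1}\xi$ minus its mean, and $\xi^T(1+\Sigma)^{-1}\mu$. When $|\xi|^2\le2N$, their derivatives in $(m,\tau)$ are bounded by a power of $N$. A union bound on a grid of polynomial size therefore makes both $o(d)$ uniformly.

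Finally,

$$-2\partial_\beta\ln Z_\beta=\sum_j\Big[\frac{a_j}{1+\beta a_j}+\frac{(a_j\xi_j+\mu_j)^2}{(1+\beta a_j)^2}\Big]\le C\sum_j\frac{(1+\xi_j^2)a_j}{1+a_j}+\frac{CR}{\tau^2}\le Cd.\qquad∎$$

We can now return to the non-linear problem, allowing $\tau$ to be fixed or to have a prior on $(0,\tau_+]$. For a set $\mathcal B$ of values of $(m,\tau)$, let $\mathcal Z(\mathcal B)$ be its unnormalized posterior mass.

**Proposition.** For each $\delta>0$, w.h.p. and for all Borel sets $\mathcal B\subset\mathcal R$,

$$
\int_{\mathcal B}e^{-(1+\delta)W}d\Pi-e_N\ \le\ \mathcal Z(\mathcal B)\ \le\ \int_{\mathcal B}e^{-(1-\delta)W}d\Pi+e_N. \tag{26}
$$

*Proof.* By Lemma 2, the region $\|h\|>\eta$ contributes at most $e_N$, both to $\mathcal Z$ and to the linearized integral with $\beta\ge1$. Apply Lemma 3 on $\|h\|\le\eta$ and then Lemma 4, with $\eta$ small compared with $\delta$. ∎

Since $W\le CN^{1/6}$ and $0.17>1/6$, the term $e_N$ is negligible below.

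## IV. Determination of $w(z)$ and $\Omega_M$

### A. Exponential and Matérn covariances

**Theorem 1.** Take a prior of order $r$ with fixed $\tau$, and any true model with $w_{\rm t}\in H^r$.

(i) The posterior of $m$ concentrates at $m_\infty=\min(m_*,m_+)>m_{\rm t}$. The posterior of $w$ concentrates at $w_{m_\infty}$ in $L^2(I')$, for every closed interval $I'$ on which $\rho_{m_\infty}>0$.

(ii) If $m_-<m_1\le m_+$ and $m_1<m_*$, the best fit over $m\in[m_-,m_1]$ converges to $(m_-,w_{m_-})$. Consequently the unrestricted best fit for $m$ leaves every compact subset of $(m_-,m_*)$.

*Proof.* (i) For small $\eta$ compare $\mathcal B_1=[m_-,m_\infty-2\eta]$ with $\mathcal B_2=[m_\infty-\eta,m_\infty-\eta/2]$. Since $J$ is strictly decreasing, there is $\delta>0$ with

$$(1-\delta)J(m_\infty-2\eta)>(1+\delta)J(m_\infty-\eta).$$

Equation (26) gives $\mathcal Z(\mathcal B_1)/\mathcal Z(\mathcal B_2)\le e^{-cd}$ w.h.p. It also gives $\mathcal Z(\mathcal B_2)\gg e_N$, so the posterior probability of $\mathcal S_N$ tends to one. Lemma 2 then excludes $m>m_*+\eta$ and gives the convergence of $w$.

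(ii) Fix $m\le m_1$ and let $w$ have a misfit no larger than that of $w_m$. With $M=1+\|w\|_{H^r}$, Eqs. (7) and (15) give

$$c(x^2+M^2)\le C+C\,\Xi N^{0.15}(x+M).$$

Hence $M\le C(1+\Xi)N^{0.15}$ and $\|f\|\le C(1+\Xi)N^{-0.35}$. Lemma 1 with $\alpha=1$ shows that $\|h\|\to0$, uniformly in $m$. The same holds for the linearized misfits built from $\ell_\beta(K_mh)$.

By Lemma 3, $-\min_wS$ therefore lies between the corresponding linearized values for $\beta=1\pm C\eta$, up to terms bounded in probability. Apart from $\ln\varphi$, those values equal $\ln Z_\beta+\frac12\sum\ln(1+\beta a_j)$. Lemma 4 and Eq. (24), with $\eta$ arbitrarily small, give uniformly

$$
\min_wS=-\frac{\gamma}{2s-1}J(m)\,d+o(d). \tag{27}
$$

The leading term has its unique minimum at $m_-$. Finally, an unrestricted best fit lying in $[m_-,m_1]$ is also a restricted one. ∎

The product $Jd$ is the number of modes of $w$ that the data measure. Each measured mode costs prior volume, so the posterior prefers little dark energy. Each also absorbs noise, so the best fit prefers more.

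Suppose that the truth is a cosmological constant and $m_+\ge m_*$. Even if both priors are centred on the truth, the posterior converges to

$$
w(z)=-\Big[1-\Big(\frac{1+z}{1+z_{\max}}\Big)^3\Big]^{-1}. \tag{28}
$$

For $m_{\rm t}=0.30$ and $z_{\max}=1.7$ the limit is $\Omega_M=0.336$, within one standard deviation of the prior $0.30\pm0.04$ of [4]. The limiting function has $w(0.5)=-1.21$ and $w(1)=-1.68$.

### B. Free amplitude

Now give $\tau$ an independent prior density $\psi$, positive and continuous on $(0,\tau_+]$, with $\tau^2\ln\psi(\tau)\to-R_0/2<0$ as $\tau\to0$. The inverse-gamma prior of [6], truncated at any $\tau_+$, is of this kind. The correlation length is held fixed.

**Theorem 2.** On $\mathcal D=\{m\in[m_-,m_+]:m<m_*\}$ define

$$
\Phi(m)=J(m)^{2s}\,[R_0+R(m)]. \tag{29}
$$

Every compact $\mathcal M\subset\mathcal D$ with $\min_{\mathcal M}\Phi>\inf_{\mathcal D}\Phi$ has posterior probability tending to zero. If $\bar w=w_{\rm t}$, there is $\eta>0$ such that $\Pi(m>m_{\rm t}+\eta\mid Y)\to1$.

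*Proof.* Put $\tau=t\tau_N$ and $d_N=N^{1/(2s+1)}=\tau_N^{-2}$. Then

$$
W+\frac{R_0}{2\tau^2}=d_N\Big[\gamma J\,t^{1/s}+\frac{R_0+R}{2t^2}\Big].
$$

The minimum of the bracket over $t$ is $k_s\Phi^{1/(2s+1)}$, where $k_s>0$ depends only on $s$.

Choose $m'\in\mathcal D$ with $\Phi(m')<\min_{\mathcal M}\Phi$. Apply Eq. (26) to a small rectangle around $m'$ and its optimal $t$. This bounds the total evidence below by $\exp[-(1+2\delta)k_s\Phi(m')^{1/(2s+1)}d_N]$.

For small $\delta$, Eq. (26) makes the contribution of $m\in\mathcal M$, $t\ge1/T$ exponentially smaller than this. The region $t<1/T$ has prior mass at most $\exp(-R_0T^2d_N/3)$. By Markov's inequality it is negligible for large fixed $T$.

If $\bar w=w_{\rm t}$, then $R=O((m-m_{\rm t})^2)$, and so $\Phi'(m_{\rm t})<0$. Also $\Phi(m)\ge\Phi(m_{\rm t})$ for $m\le m_{\rm t}$. The first claim therefore applies to $[m_-,m_{\rm t}+\eta]$ for small $\eta$. ∎

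Take $\bar w=w_{\rm t}=-1$. By Lemma 2 and Eq. (9), the average of $w$ over any closed bin in $[0,z_{\max})$ is then below $-1$ with posterior probability tending to one.

### C. Gaussian covariance

**Theorem 3.** Let $w=-1+X$ under the prior, with covariance $\sigma_w^2e^{-(z-z')^2/2\Delta^2}$. Suppose that $E_{\rm t}^2=m_\Lambda q+1-m_\Lambda$ with $m_-<m_\Lambda<m_+$. Then the posterior concentrates at $m=m_\Lambda$ and $w=-1$, whichever member of the family (8) is the true model.

*Proof.* With independent standard normal $\zeta_k$,

$$X(z)=\sigma_we^{-z^2/2\Delta^2}\sum_{k\ge0}\zeta_k\frac{(z/\Delta)^k}{\sqrt{k!}},$$

which is an entire function. Consider the event that $|m-m_\Lambda|\le N^{-1/2}$ and $|\zeta_k|\le2^kN^{-1/2}$ for all $k$. It has prior probability at least $e^{-C\ln^2N}$. On it $\sup|f'|\le CN^{-1/2}$, so $|\ell|\le C(1+\Xi)$. The evidence is thus at least $e^{-C\ln^2N}$ w.h.p.

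For $m\ne m_\Lambda$ the cubic $\rho_m$ has a real root $z_m$. Fix $\eta>0$ and an open complex disc $\mathbb D$ containing $I$ and the compact set of roots with $|m-m_\Lambda|\ge\eta$. By Fernique's theorem, Eq. (6) holds and $\Pi(\sup_{\mathbb D}|w|>\ln^2N)\le Ce^{-c\ln^4N}$. Markov's inequality and Lemma 2 show that the posterior concentrates on $\mathcal S_N\cap\{\sup_{\mathbb D}|w|\le\ln^2N\}$.

On this set $F=\rho_mw-P$ is holomorphic in $\mathbb D$ and bounded by $C\ln^2N$. Choose a short interval $I'=[0,z']$ on which $\rho_m\ge c_0$ for all $m\le m_+$. Lemma 2 gives $\|F\|_{L^2(I')}\le CN^{-1/1000}$. Together with Cauchy's bound on $F'$, this yields $\sup_{I'}|F|\le N^{-c}$.

The two-constants theorem [20] states that $|F|\le(\sup_{I'}|F|)^\omega(\sup_{\mathbb D}|F|)^{1-\omega}$, where $\omega$ is the harmonic measure of $I'$. Since $\omega$ is bounded below on compact subsets of $\mathbb D$, $F\to0$ uniformly there. But $F(z_m)=-P=1-m_\Lambda$. Thus $|m-m_\Lambda|<\eta$ for large $N$, and Lemma 2 gives $w\to-1$ in $L^2(I)$. ∎

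The two covariances of [4] therefore lead to different limits from the same data. Both assign a vanishing error to $\Omega_M$, which the distances do not determine.

Theorems 1–3 are unchanged by any fixed set of further Gaussian measurements of $m$, $y$ or $1/E$. These quantities are bounded over all models, so the additional likelihood lies between two positive constants.

## V. Optimal information on $w(z)$

The total equation of state $v$ is the same for all degenerate solutions. We therefore take $v=\bar v+\tau_NX$, with $\bar v\in H^r$ and $X$ of order $r$. We draw $m$ independently from $\varphi$, and condition on a positive dark energy density:

$$
E^2=\exp\Big(3\int_0^z\frac{1+v}{1+z'}dz'\Big)>mq\ \text{ on } I,\qquad w=\frac{v}{1-mq/E^2}. \tag{30}
$$

This amounts to running the inversion with $\Omega_M=0$ and separating the matter afterwards.

Write $K=K_0$ and $h=v-v_{\rm t}$. Let $\Gamma_\beta$ be the Gaussian measure proportional to $\exp\ell_\beta(Kh)$ times the unconditioned prior of $v$. The covariance of $\Gamma_1$ is $(K^*C_y^{-1}K+C_0^{-1})^{-1}$, where $C_y$ and $C_0$ are the data and prior covariances. This is the form of error estimate used in [4].

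**Theorem 4.** Let $\delta_N=N^{-r/(2r+5)}$. For the prior (30):

(i) There is a constant $L$ with $\Pi(\|v-v_{\rm t}\|>L\delta_N\mid Y)\to0$, uniformly over true models with bounded $\|w_{\rm t}\|_{H^r}$. Outside this event, $\|w-w_m\|\le C\delta_N$ whenever $\rho_m\ge c_0$ on $I$.

(ii) The posterior of $m$ converges in total variation to $\varphi$ truncated to $m<m_*$.

(iii) The total variation distance between the posterior of $v$ and $\Gamma_1$ tends to zero.

*Proof.* Here $d=N^{1/(2s+1)}=\tau_N^{-2}$ and $\delta_N=d^{-r}$. Integrating over $m$ multiplies the likelihood by $\omega(v)$, the $\varphi$-probability of $m<\min E^2/q$. This factor vanishes unless $u\le m_-^{-1/2}$, so Lemma 2 applies with $m=0$. It is continuous in $L^2$ and positive at $v_{\rm t}$. Lemmas 2–4 then give, w.h.p. and for every event $\mathcal A$,

$$
\Pi(\mathcal A\mid Y)\le e^{Cd}\,[\Gamma_{1/2}(\mathcal A)+e_N]. \tag{31}
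$$

(i) Put $\|h\|_*^2=d^{2r}\|h\|^2+d^{2s}\|Kh\|^2$. Interpolating $H^2$ between $L^2$ and $H^s$ gives $\|h\|\le C(d^2\|Kh\|+d^{-r}\|h\|_{\mathcal H})$. With Eq. (13),

$$
d\,\|h\|_*^2\le C\big(\beta N\|Kh\|_N^2+d\,\|h\|_{\mathcal H}^2\big). \tag{32}
$$

The bracket is the inverse-covariance form of $\Gamma_\beta$. In the norm $\|\cdot\|_*$, every covariance eigenvalue of $\Gamma_\beta$ is therefore at most $C/d$. The $j$th is also at most that of the prior, which is $O(d^{-1}(d/j)^{2r})$ for $j>d$. The trace is thus bounded.

At the mean of $\Gamma_\beta$, the bracket in Eq. (32) is at most $2\sum a_j\xi_j^2/(1+\beta a_j)+2d\|\bar v-v_{\rm t}\|_{\mathcal H}^2$, which is $O(d)$ w.h.p. So the mean is bounded too. Gaussian concentration [17] gives

$$\Gamma_\beta(\|h\|_*>L)\le e^{-cL^2d}$$

for large $L$, and Eq. (31) proves the contraction.

This argument uses only upper bounds of order $d$ on the sums in Eq. (23), not their exact asymptotics. Those bounds and all other constants depend on the truth only through $\|w_{\rm t}\|_{H^r}$, which gives uniformity. The bound on $w$ follows from Eq. (30) and $\sup|u-u_{\rm t}|\le C\|h\|$.

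(ii) Given $v$, the posterior of $m$ is $\varphi$ truncated at $\min E^2/q$. This point tends to $m_*$ by (i).

(iii) Both measures give probability tending to one to $\{\|h\|_*\le L\}$. There $\omega(v)\to\omega(v_{\rm t})$ uniformly, and Eqs. (13) and (20) give

$$\sqrt N\|Q'\|_{L^1}\le Cd^{1/2-r},\qquad \sqrt N\|Kh\|_N\le Cd^{1/2}.$$

The first and third terms of Eq. (21) therefore vanish uniformly, and the middle term is $O(d^{1-r})$. This settles $r\ge2$.

For $r=1$ the middle term, $-\sum V_iQ(z_i)/\sigma_i$, is bounded. It suffices to show that it vanishes in probability under the joint law of the noise and of $h\sim\Gamma_1$. Under that law $V$ is Gaussian, with means $\mu_j/(1+a_j)$ and variances $a_j^2/(1+a_j)^2+a_j/(1+a_j)\le2$.

By Eq. (25) the mean has length $o(\sqrt d)$, so it contributes $o(1)$. By Anderson's inequality [17], the centred part obeys the first bound of Eq. (14) with a factor bounded in probability. It contributes $O(d^{-1/2})$ in probability. Bounded convergence of the density ratio completes the proof. ∎

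The rate cannot be improved, even when $\Omega_M$ is known exactly.

**Theorem 5.** Fix $m=m_{\rm t}$. For large $N$ and every estimator $\hat w$, there is a $w$ with $\|w-w_{\rm t}\|_{H^r}\le1$ under which $\|\hat w-w\|\ge c\delta_N$ with probability at least $c$.

*Proof.* Divide $I$ into $n=\lceil N^{1/(2s+1)}\rceil$ cells of length $l$. Take a non-zero smooth function $\chi$ supported in $(0,1)$, and set

$$y_\epsilon=y_{\rm t}+a\,l^s\sum_{k=0}^{n-1}\epsilon_k\,\chi(z/l-k),\qquad\epsilon_k=\pm1.$$

Then $\|y_\epsilon-y_{\rm t}\|_{H^s}\le Ca$. By Eq. (2), these distances are produced by

$$w_\epsilon=-\frac{2(1+z)y_\epsilon''+3y_\epsilon'}{3y_\epsilon'\,(1-mq\,y_\epsilon'^2)}.$$

For small fixed $a$, these models have positive dark energy density and lie in the stated ball.

Reversing one sign changes $w_\epsilon$ only in that cell, by an amount of squared norm of order $l^{2r+1}$. By Eq. (12), the corresponding change of distance has $N\|\delta y\|_N^2\le CNl^{2s+1}\le C$.

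Neighbouring sign patterns thus have bounded Kullback–Leibler divergence. By Assouad's lemma [21], any estimator of the signs misses on average at least $cn$ of them, for some $\epsilon$. As there are only $n$ signs, it misses $cn/2$ with probability at least $c/2$. Apply this to the signs closest to $\hat w$ in each cell. On that event $\|\hat w-w_\epsilon\|^2\ge c\,nl^{2r+1}\ge c\,\delta_N^2$. ∎

## VI. Summary and discussion

We have determined the large-sample behaviour of the joint inversion for $\Omega_M$ and $w(z)$, with the non-linear terms controlled. Table I collects the limits when the truth is a cosmological constant.

**Table I.** Limits for $w_{\rm t}=-1$. Priors on $w$ are centred at $-1$.

| Inversion | $\Omega_M$ | $w(z)$ |
|---|---|---|
| Order $r$ on $w$, posterior | $\min(m_*,m_+)$ | below $-1$ |
| Order $r$ on $w$, best fit, $m_+<m_*$ | $m_-$ | above $-1$, rising with $z$ |
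| Order $r$ on $w$, inverse-gamma amplitude | above $m_{\rm t}+\eta$ | below $-1$ |
| Gaussian covariance on $w$ | $m_\Lambda$, also for any degenerate truth | $-1$ |
| Order $r$ on $v$ | prior truncated at $m_*$ | the family $w_m$, at the optimal rate |

Adding data does not make a prior of finite order on $w$ harmless. Its effect on $\Omega_M$ grows with the number $Jd$ of measured modes, and eventually overrides any fixed external constraint. Placing the prior on $v$ removes this effect, attains the optimal rate, and makes the linearized Gaussian errors asymptotically exact as a description of the posterior.

The growth is slow, as $N^{1/6}$ for the exponential covariance. In that case the leading term of Eq. (22) tilts the log-posterior of $\Omega_M$ by $(5\pi/18)\,Jd\,\langle q/\rho_m\rangle$ per unit $\Omega_M$, the average being weighted by the integrand of $J$. Four modes near $z=0.5$ would shift a prior of width $0.04$ by about $0.03$. This figure extrapolates an asymptotic formula and is only indicative. In particular, the theorems do not contradict the stability found in [4] with 156 supernovae, and they do not show that present hints of phantom behaviour are spurious.

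We have assumed flatness, a fixed calibration and independent Gaussian errors in $y$. Correlated systematic errors, a varying correlation length and other amplitude priors are not covered. The results suggest a direct check of any reconstruction that leaves $\Omega_M$ free: repeat it with the prior on the total equation of state, and compare the two posteriors of $\Omega_M$.
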